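\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand\ad{{\mathsf{AD}}}
\newcommand\zf{{\mathsf{ZF}}}
\newcommand\zfc{{\mathsf{ZFC}}}
\newcommand\kp{{\mathsf{KP}}}
\newcommand\Ord{{\mathsf{Ord}}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathcal{F}}
\newcommand\res{\mathbin{\upharpoonright}}
\newcommand\lh{\operatorname{lh}}
\newcommand\cat{{}^\frown}

\begin{document}
\title{A Direct Construction of a Determined Admissible Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Aguilera's theorem that the determinacy of open games of length $\omega^3$ yields a transitive model of Kripke-Platek set theory and real determinacy which contains $\R$.
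\end{abstract}
\maketitle

\section{Introduction}
In the game on a set $X$ with payoff $A\subset X^\N$, Players I and II take turns choosing the terms of a sequence $x\in X^\N$. Player I aims for $x\in A$ and Player II for $x\notin A$. The game is \emph{determined} if one of them has a strategy, given by a function from $X^{<\N}$ to $X$, which succeeds against all moves of the opponent. The axiom $\ad_\R$ asserts that $\R$ exists and that every such game with $X=\R$ is determined.

Over $\zf$, this axiom has greater consistency strength than a proper class of Woodin cardinals (see the introduction of \cite{Ag20}). Aguilera \cite{Ag20} discovered that far less is needed over Kripke-Platek set theory ($\kp$), whose transitive models are the \emph{admissible sets}:

\begin{theorem*}[Aguilera]
If there is a measurable cardinal above $\omega^2$ Woodin cardinals, then some transitive model of $\kp+\ad_\R$ contains all reals.
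\end{theorem*}

He derives the conclusion from the determinacy of open games of length $\omega^3$ on $\N$. We give a new proof of this stronger result in Section \ref{SectModel} (Theorem \ref{main}), and return to large cardinals in Section \ref{SectRemarks}.

The proof in \cite{Ag20} studies the sets which are inductive in the real game quantifier. It relates them to long games by two theorems of Aczel \cite{Acz75}. It then builds scales along the stages of an inductive definition, using the recursion theorem, stage comparison, boundedness, and an effective form of Martin's theorem \cite{Ma83} that the real game quantifier propagates scales. Strategies come from an adaptation of the Third Periodicity Theorem, and the model from Moschovakis' Companion Theorem \cite{Mo74}. A second argument, sketched in \cite[Section 4]{Ag20}, goes through derived models and homogeneous trees.

We assume none of these results and work with the open games themselves. One induction on the length of positions (Lemma \ref{LemmaMain}) shows that a limit of winning positions is winning, provided that countably many norms stabilize. Uniformization and definable strategies each follow in a paragraph, and uniformization gives the axiom of collection in the model directly.

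Several ingredients are classical. The comparison games of Section \ref{SectPrel}, and the way they are chained, come from the periodicity theorems (see Moschovakis \cite[Chapter 6]{Mo09}). Martin \cite{Ma83} and Steel \cite{St88} extended that method to long games, and Corollary \ref{CorLimit} is a weak form of their scale theorems; our contribution there is the short proof. The idea of keeping the play a limit of winning positions goes back to Moschovakis \cite{Mo83}. Building an admissible set from definable wellfounded relations is in the tradition of \cite{BGM71,Mo74}. As in \cite{Ag20}, we obtain determinacy by concatenating games, and strategies by uniformizing a set of good moves.

We work in $\zfc$, with $\R=\N^\N$. A \emph{space} is a countable product of copies of $\N$, with the product topology. Sets such as $\R^2$, $\R^\N$ and $\R^{<\N}$ are identified with $\R$ through Borel bijections when convenient.

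\section{Preliminaries}\label{SectPrel}
Put $\theta=\omega^3$. \emph{In this section and the next, we assume that all games of length $\theta$ on $\N$ whose payoff is open in $\N^\theta$ are determined.}

We allow games on $\N$ of any length $\eta\le\theta$ in which each turn is assigned in advance to one of the players, not necessarily in alternation. Since $2\cdot\theta=\theta$, inserting idle moves makes such a game into an alternating game of length $\theta$, and an open payoff remains open. We regard a game of length $\omega$ on $\R$ as a game of length $\omega^2$ in which the players spell out their reals digit by digit.

Let $\Gamma$ be the class of all sets of the form
\[\{x\in X:\text{Player I has a winning strategy in the game with payoff }U_x\},\]
where $X$ is a space and $U\subset X\times\N^\theta$ is open. Let $\Delta$ consist of the sets in $\Gamma$ whose complements are also in $\Gamma$.

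\begin{lemma}\label{LemmaGamma}\leavevmode
\begin{enumerate}
\item Let $B\subset X\times\N^\eta$, where $\eta\le\theta$. Suppose that $B$ is open, or that $\eta<\theta$ and $B\in\Gamma$. Then, for any assignment of turns, each game $B_x$ is determined, and the set of $x$ for which Player I has a winning strategy is in $\Gamma$.
\item $\Gamma$ contains the Borel sets and has universal sets. It is closed under countable unions and intersections, $\exists^\R$, $\forall^\R$, and Borel preimages.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For open $B$, this is our hypothesis together with the definition of $\Gamma$. In the other case, after a run $y$ of $B_x$, let the players continue with the open game witnessing $B\in\Gamma$, taken at the point $(x,y)$. The compound game has length $\eta+\theta=\theta$, and its payoff is open jointly in $x$ and the run. Player I has a winning strategy from $y$ exactly when $(x,y)\in B$. So a winning strategy for either player in the compound game restricts to one for the same player in $B_x$, and both assertions follow.

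(2) $\Gamma$ contains the open sets, and inherits from them universal sets and closure under continuous preimages. For a countable union or intersection, let Player I or Player II begin by selecting one of countably many open games. Hence Borel sets are in $\Gamma$. Real quantifiers are the case of (1) in which $\eta=\omega$ and one player has every turn. For Borel preimages, quantify over the graph of the function.
\end{proof}

Now fix a game of length $\theta$ with open payoff $U$. A \emph{position} is a sequence of natural numbers of length at most $\theta$. Let $W$ be the set of positions from which Player I has a winning strategy, and put $W_\eta=W\cap\N^\eta$. Thus $W_\theta=U$.

A \emph{norm on $W_\eta$} is a map $\varphi:W_\eta\to\Ord$, given the value $\infty$ on the rest of $\N^\eta$, such that the relations
\begin{equation}\label{eqNorm}
y\le_\varphi z\;\leftrightarrow\; y\in W\wedge\varphi(y)\le\varphi(z),
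\qquad
y<_\varphi z\;\leftrightarrow\;\varphi(y)<\varphi(z)
\end{equation}
are in $\Gamma$, and are open if $\eta=\theta$. For example, write $U=\bigcup_n N_n$ with each $N_n$ clopen. Then $\rho(y)=\min\{n:y\in N_n\}$ is a norm on $W_\theta$.

Let $\varphi$ be a norm on $W_\eta$ and let $u,v$ be positions of length at most $\eta$, possibly of different lengths. In the \emph{comparison game} $H_\varphi(u,v)$, two players, Left and Right, extend $u$ to some $y\in\N^\eta$ and $v$ to some $z\in\N^\eta$. Left acts as Player I on $y$ and as Player II on $z$, and Right takes the opposite roles. Round $\zeta<\eta$ is played as follows, except that entries already specified by $u$ or $v$ are skipped:
\[
\begin{array}{l|cc}
 & \text{first, Right plays} & \text{then, Left plays}\\ \hline
\zeta\text{ is a turn of I} & z(\zeta) & y(\zeta)\\
\zeta\text{ is a turn of II} & y(\zeta) & z(\zeta)
\end{array}
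\]
Left wins if $y\le_\varphi z$, and Right wins if $z<_\varphi y$. In the remaining case, where $y,z\notin W$, the run is a draw.

We write $u\le_\varphi v$ if Left has a winning strategy, and $v<_\varphi u$ if Right has one. For positions of length $\eta$, this agrees with \eqref{eqNorm}. The game has length at most $2\cdot\eta$, which is below $\theta$ if $\eta$ is, so Lemma \ref{LemmaGamma} applies to the winning condition of either player. Hence, for fixed lengths of $u$ and $v$, both relations are in $\Gamma$; and if one player has no winning strategy, the other has a strategy which never loses.

By a strategy \emph{for $v$ against $u$} we mean a strategy for Left in $H_\varphi(v,u)$ or for Right in $H_\varphi(u,v)$. In the second case we call it \emph{strict}. These notions depend on $\eta$, but not on $\varphi$.

\begin{lemma}\label{LemmaChain}
Let $u_0,u_1,\dots$ be positions of length at most $\eta$. Let $\sigma$ be a strategy for Player I from $u_0$, and let $\sigma_k$ be a strategy for $u_{k+1}$ against $u_k$. Suppose that infinitely many $\sigma_k$ are strict, or that each $\zeta<\eta$ is in the domain of infinitely many $u_k$. Then there are $y_k\supset u_k$ of length $\eta$ such that $y_0$ obeys $\sigma$ and each pair $y_{k+1},y_k$ results from a run obeying $\sigma_k$.
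\end{lemma}
\begin{proof}
We define the entries $y_k(\zeta)$ not specified by $u_k$ by recursion on $\zeta$. If $\zeta$ is a turn of I, then $\sigma$ provides $y_0(\zeta)$, and $\sigma_k$ provides $y_{k+1}(\zeta)$ once $y_k(\zeta)$ is known. If $\zeta$ is a turn of II, then $\sigma_k$ provides $y_k(\zeta)$ once $y_{k+1}(\zeta)$ is known. For infinitely many $k$ there is no need to wait for $y_{k+1}(\zeta)$, because $\sigma_k$ moves first or $u_k$ specifies the entry. Working downward from these $k$ fills in all the others.
\end{proof}

\begin{lemma}\label{LemmaNorm}
Let $\varphi$ be a norm on $W_\eta$.
\begin{enumerate}
\item There is a map $\varphi^*$ from the positions of length at most $\eta$ into $\Ord\cup\{\infty\}$, with ordinal values exactly on $W$, which induces $\le_\varphi$ and $<_\varphi$ as in \eqref{eqNorm}. In particular, $\varphi^*\res W_\xi$ is a norm for each $\xi\le\eta$.
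\item If $u\in W$ and $\lh(u)\le\xi\le\eta$, then Player I has a strategy from $u$ all of whose outcomes $y$ of length $\xi$ satisfy $y\le_\varphi u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We first observe:
\begin{itemize}
\item[$(*)$] There is no sequence $u_0,u_1,\dots$ with $u_0\in W$ which admits non-losing strategies $\sigma_k$ for $u_{k+1}$ against $u_k$, infinitely many of them strict.
\end{itemize}
Otherwise, apply Lemma \ref{LemmaChain} with a winning $\sigma$, so that $y_0\in W$. If $y_k\in W$, then the run producing $y_{k+1},y_k$ is not a draw, so $\sigma_k$ wins it. By induction, the $\varphi(y_k)$ form a non-increasing sequence of ordinals which drops infinitely often. This is impossible.

If $u\in W$ or $v\in W$, then exactly one of $u\le_\varphi v$ and $v<_\varphi u$ holds. Indeed, they cannot both hold. If both failed, each player would have a non-losing strategy in $H_\varphi(u,v)$, and a sequence alternating between $u$ and $v$ would contradict $(*)$.

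On $W$, statement $(*)$ excludes infinite $<_\varphi$-descending sequences, as well as finite cycles of $\le_\varphi$- and $<_\varphi$-steps which include a $<_\varphi$-step. By the dichotomy just proved, a failure of totality or transitivity of $\le_\varphi$ would be such a cycle. So $\le_\varphi$ is a prewellordering on $W$ with strict part $<_\varphi$. Let $\varphi^*$ be its rank function, with value $\infty$ off $W$.

Each of $u\le_\varphi v$ and $u<_\varphi v$ implies $u\in W$: the witnessing strategy, played against arbitrary moves on the other sequence, lets Player I reach $W_\eta$ from $u$. By the dichotomy, both relations hold when $u\in W$ and $v\notin W$. This proves (1).

(2) The set $\{y\in\N^\xi:y\le_\varphi u\}$ is in $\Gamma$. If $\xi=\theta$, it is open, being the union of the sets $\{y:y\le_\varphi z\}$ over its elements $z$. So the game from $u$ with this payoff is determined. Suppose Player II has a winning strategy $\tau$, and choose an outcome $z$ of $\tau$ with $\varphi^*(z)$ least. Then $u<_\varphi z$, so Right has a winning strategy in $H_\varphi(z,u)$. In the rounds below $\xi$, only $u$ is being extended. If Left follows $\tau$ in these rounds, we reach an outcome $y$ of $\tau$, and the rest of Right's strategy witnesses $y<_\varphi z$. This contradicts the choice of $z$.
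\end{proof}

\section{A model of $\kp+\ad_\R$}\label{SectModel}

\begin{theorem}[Aguilera]\label{main}
If all open games of length $\omega^3$ on $\N$ are determined, then some transitive model of $\kp+\ad_\R$ contains all reals.
\end{theorem}

The theorem rests on two properties of $\Gamma$.

\begin{lemma}\label{LemmaUnif}
Every $R\subset\R^2$ in $\Gamma$ is uniformized by a partial function whose graph is in $\Gamma$.
\end{lemma}

\begin{lemma}\label{LemmaStrat}
In every game of length $\omega$ on $\R$ with payoff in $\Delta$, one of the players has a winning strategy whose graph is in $\Delta$.
\end{lemma}

We build the model first and prove the lemmata afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{LemmaUnif} to a universal set in $\Gamma$. This gives a partial function $F:\R\times\R^2\to\R$ with graph in $\Gamma$ such that every total function $\R^2\to\R$ with graph in $\Gamma$ is a section $F_c$. When $F_c$ is total, let $y\mathrel{E_c}x$ mean that $F_c(y,x)$ is the zero real. Both this relation and its negation are expressed by $\Gamma$ conditions on $(c,y,x)$, and every binary relation on $\R$ in $\Delta$ is some $E_c$. Hence the set of \emph{codes}
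\[D=\{(c,x):F_c\text{ is total and }E_c\text{ has no infinite descending sequence}\}\]
is in $\Gamma$. The \emph{children} of a code $d=(c,x)$ are the codes $e=(c,y)$ with $y\mathrel{E_c}x$; for these we write $e\prec d$. Put
\[|d|=\{|e|:e\prec d\},\qquad M=\{|d|:d\in D\}.\]
Then $M$ is a transitive set.

\begin{claim}\label{ClaimDef}
If $\phi$ is a $\Delta_0$ formula, then $\{\vec d\in D^n:\phi(|d_1|,\dots,|d_n|)\}\in\Gamma$.
\end{claim}
\begin{proof}
Given two codes $d,e$, consider the following game on $\R$. The challenger selects one of the codes and plays a child of it, the defender plays a child of the other, and the game continues from this pair of children. The first player who fails to play a child loses. By induction on rank, the defender has a winning strategy if $|d|=|e|$, and the challenger has one otherwise. Each player's winning condition says that, after finitely many legal moves, the opponent makes an illegal one; this is a $\Gamma$ condition. By Lemma \ref{LemmaGamma}, the claim holds for $=$ and $\ne$.

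Every $\Delta_0$ formula is equivalent to one built from $=$ and $\ne$ by $\wedge$, $\vee$ and bounded quantifiers. A quantifier bounded by $|d|$ translates to $\exists e\,(e\prec d\wedge\cdots)$ or $\forall e\,(e\not\prec d\vee\cdots)$, and both preserve $\Gamma$.
\end{proof}

\begin{claim}\label{ClaimSet}
If $X\subset D$ is in $\Delta$, then $\{|d|:d\in X\}\in M$.
\end{claim}
\begin{proof}
The set $Y=\{(c,y):\exists x\,(c,x)\in X\}$ is in $\Delta$, satisfies $X\subset Y\subset D$, and is closed under children. Take the relation $\prec$ on $Y$, and add a new point whose predecessors are the elements of $X$. The result is a wellfounded relation in $\Delta$. After transferring it to $\R$, the new point gives a code for the required set.
\end{proof}

Extensionality and foundation hold in $M$ by transitivity. Pairing, union and $\Delta_0$-separation follow by applying Claim \ref{ClaimSet} to
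\[\{d,e\},\qquad\{e:\exists e'\,(e\prec e'\prec d)\},\qquad\{e\prec d:\phi(|e|)\},\]
respectively. The last set is in $\Delta$ by Claim \ref{ClaimDef} for $\phi$ and $\neg\phi$ (we suppress parameters).

For $\Delta_0$-collection, suppose $\forall a\in|d|\,\exists b\in M\,\phi(a,b)$. By Claim \ref{ClaimDef} and Lemma \ref{LemmaUnif}, there is a function $g$ with graph in $\Gamma$ which assigns to each $e\prec d$ a code $g(e)$ such that $\phi(|e|,|g(e)|)$. Its range $X$ is in $\Gamma$, and so is the complement of $X$, since
\[e'\notin X\;\leftrightarrow\;\forall e\,\big(e\not\prec d\vee\exists e''\ne e'\;g(e)=e''\big).\]
Claim \ref{ClaimSet} now provides a set of witnesses in $M$. Thus $M$ is admissible.

Enumerate $V_\omega$ and represent its subsets by characteristic functions. This makes $(V_{\omega+1},\in)$ into a wellfounded Borel relation on $2^\N\subset\R$. Hence $V_{\omega+1}\subset M$, and there is a Borel map $x\mapsto d_x$ from $\R$ into $D$ with $|d_x|=x$. If $A\subset\R$ is in $\Delta$, then so is $\{d_x:x\in A\}$, and $A\in M$ by Claim \ref{ClaimSet}. Conversely, if $A=|d|\subset\R$, then $A=\{x:|d_x|\in|d|\}$ is in $\Delta$ by Claim \ref{ClaimDef}. So the sets of reals in $M$ are exactly those in $\Delta$.

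In particular $\R\in M$. By $\Sigma$-replacement, $M$ contains $\mathcal P(\N)$ and the usual bijections of $\R$ with $\R^\N$ and with $\R^{<\N}\times\R$. Every payoff set in $M$ is therefore in $\Delta$, and the winning strategy given by Lemma \ref{LemmaStrat} belongs to $M$. Hence $M\models\ad_\R$.
\end{proof}

We turn to Lemmata \ref{LemmaUnif} and \ref{LemmaStrat}, and again fix an open game of length $\theta$, with $W$ and $\rho$ as in Section \ref{SectPrel}. The obstacle is that a play which stays in $W$ up to a limit stage may leave $W$ at that stage. Player I will instead keep the play a limit of positions in $W$ along which enough norms stabilize.

Given a norm $\varphi$ on $W_\eta$ and a map $\chi:W_\eta\to\Ord$, let $\langle\varphi,\chi\rangle$ be the rank function obtained by ordering the pairs $(\varphi(y),\chi(y))$ lexicographically. It is a norm in each of the following cases:
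\begin{enumerate}
\item[(a)] $\chi$ is a norm on $W_\eta$;
\item[(b)] $\chi(y)=y(\zeta)$, for some $\zeta<\eta$;
\item[(c)] $\eta<\theta$ is a turn of II and $\chi(y)=\psi(y\cat m)$, for some $m\in\N$ and some norm $\psi$ on $W_{\eta+1}$. (Here $y\in W$ implies $y\cat m\in W$.)
\end{enumerate}
Indeed, $y\le_{\langle\varphi,\chi\rangle}z$ holds if and only if $y<_\varphi z$, or else $y\le_\varphi z\le_\varphi y$ and $\chi(y)\le\chi(z)$; and similarly for the strict relation.

Close $\{\rho\}$ under these operations and the operations $\varphi\mapsto\varphi^*\res W_\xi$. The result is a countable set of norms. Let $\F_\eta$ consist of those on $W_\eta$; it is nonempty, since it contains $\rho^*\res W_\eta$.

A sequence $\vec p=(p_n)_{n\in\N}$ in $W_\eta$ is \emph{stable} if every norm in $\F_\eta$ is eventually constant on it. By (b), a stable sequence has a limit $\lim\vec p\in\N^\eta$. If $\varphi\in\F_\lambda$ with $\lambda\ge\eta$, we write $\varphi^*(\vec p\,)$ for the eventual value of $\varphi^*(p_n)$.

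Given $\psi_0\in\F_\eta$ and an enumeration $\chi_0,\chi_1,\dots$ of $\F_\eta$, put $\psi_{k+1}=\langle\psi_k,\chi_k\rangle$. We call $(\psi_k)$ an \emph{exhaustion} of $\F_\eta$. On $W_\eta$, the relation $y\le_{\psi_k}z$ implies $y\le_{\psi_j}z$ for all $j\le k$, and a sequence is stable as soon as each $\psi_k$ is eventually constant on it. In particular, for sequences in $W_\eta$:
\begin{equation}\label{eqStable}
\text{if $y_{k+1}\le_{\psi_k}y_k$ for all $k$, then $(y_k)$ is stable.}
\end{equation}

\begin{lemma}\label{LemmaMain}
Let $\xi\le\eta\le\lambda\le\theta$, let $\varphi\in\F_\lambda$, and let $\vec p$ be a stable sequence in $W_\xi$. Then Player I has a strategy from $\lim\vec p$ such that every outcome of length $\eta$ is the limit of a stable sequence $\vec q$ in $W_\eta$ with $\varphi^*(\vec q\,)\le\varphi^*(\vec p\,)$.
\end{lemma}
\begin{proof}
We use induction on $\eta$, for all $\xi$, $\lambda$, $\varphi$ and $\vec p$ simultaneously. We may assume $\xi<\eta$. Fix an exhaustion $(\psi_k)$ of $\F_\eta$ with $\psi_0=\varphi^*\res W_\eta$.

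Suppose $\eta$ is a successor. The induction hypothesis takes care of all moves but the last, so we may assume $\eta=\xi+1$. If $\xi$ is a turn of II and the move played is $m$, put $q_n=p_n\cat m$. Then $\vec q$ is stable by (c), and $q_n\le_\varphi p_n$ by Lemma \ref{LemmaNorm}(2).

If $\xi$ is a turn of I, choose a one-step extension $q_n$ of $p_n$ which minimizes $\psi_n$. Then $q_n\in W$, and $q_n$ also minimizes $\psi_k$ for each $k\le n$. For such $k$ we have $p_n\le_{\psi_k}q_n\le_{\psi_k}p_n$, because the only move in either comparison game is the choice of a one-step extension of $p_n$. So $\psi_k^*(q_n)=\psi_k^*(p_n)$ for $n\ge k$, and this is eventually constant in $n$. Hence $\vec q$ is stable, and Player I plays the last entry of $\lim\vec q$. Since $q_n$ minimizes $\psi_0$, Lemma \ref{LemmaNorm}(2) gives $q_n\le_\varphi p_n$.

Now suppose $\eta$ is a limit. Choose $\xi=\eta_0<\eta_1<\cdots$ cofinal in $\eta$, and put $\vec p_0=\vec p$. Between $\eta_k$ and $\eta_{k+1}$, Player I follows the strategy which the induction hypothesis gives for $\vec p_k$ and the norm $\psi_k$, and then chooses a stable sequence $\vec p_{k+1}$ as in its conclusion. If $q\in\N^\eta$ is an outcome, we thus have stable sequences $\vec p_k$ in $W_{\eta_k}$ with
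\[\lim\vec p_k=q\res\eta_k\qquad\text{and}\qquad\psi_k^*(\vec p_{k+1})\le\psi_k^*(\vec p_k).\]
Enumerate $\eta$ as $\zeta_0,\zeta_1,\dots$. Let $u_k$ be a term of $\vec p_k$ so late that $\varphi^*,\psi_0^*,\dots,\psi_k^*$ have their eventual values at $u_k$, and $u_k(\zeta_i)=q(\zeta_i)$ whenever $i\le k$ and $\zeta_i<\eta_k$. Then $u_{k+1}\le_{\psi_k}u_k$; let $\sigma_k$ be a winning strategy for Left witnessing this. By Lemma \ref{LemmaNorm}(2), Player I has a strategy $\sigma$ from $u_0$ whose outcomes of length $\eta$ are all $\le_\varphi u_0$.

The lengths of the $u_k$ converge to $\eta$, so Lemma \ref{LemmaChain} yields $y_k\supset u_k$ of length $\eta$ with $y_0\le_\varphi u_0$ and $y_{k+1}\le_{\psi_k}y_k$. The sequence $\vec q=(y_k)$ is stable by \eqref{eqStable}, and it converges to $q$ by the choice of the $u_k$. Finally, $\psi_0$ does not increase along it, so $\varphi^*(\vec q\,)\le\varphi^*(y_0)\le\varphi^*(u_0)=\varphi^*(\vec p\,)$.
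\end{proof}

\begin{corollary}\label{CorLimit}
The limit of a stable sequence in $W_\xi$ belongs to $W_\xi$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{LemmaMain} with $\eta=\lambda=\theta$ and $\varphi=\rho$. Each outcome of the resulting strategy is the limit of a sequence on which $\rho$ is eventually constant, say with value $n$. It therefore lies in the closed set $N_n\subset U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaUnif}]
Precede the open game witnessing $R\in\Gamma$ by $\omega\cdot2$ turns in which a pair of reals is played. For the resulting open game, $W_{\omega\cdot2}=R$. Let $(\psi_k)$ be an exhaustion of $\F_{\omega\cdot2}$. Call a sequence of reals $(y_k)$ \emph{minimizing for $x$} if
\[\forall k\,\forall z\;\;(x,y_k)\le_{\psi_k}(x,z).\]
This is a $\Gamma$ condition, and such a sequence exists exactly when $R_x\ne\varnothing$. For $k\ge j$, the real $y_k$ also minimizes $\psi_j(x,\cdot)$. So the pairs $(x,y_k)$ form a stable sequence, and by Corollary \ref{CorLimit} they converge to some $(x,y)\in R$. If $(y_k')$ is also minimizing for $x$, then so is $y_0,y_1',y_2,y_3',\dots$, whence $y$ depends only on $x$. Thus ``some minimizing sequence for $x$ converges to $y$'' defines in $\Gamma$ the graph of a function uniformizing $R$.
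\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaStrat}]
By Lemma \ref{LemmaGamma}, the game is determined. Since both winning conditions are in $\Gamma$, and we shall not use who moves first, we may call the winner Player I. Let $A$ be her winning set, and follow the game by the open game witnessing $A\in\Gamma$. For the resulting open game, $W_{\omega^2}=A$ and the empty position is in $W$. Let $(\psi_k)$ be an exhaustion of $\F_{\omega^2}$.

Call a real $a$ \emph{good} at $u\in\R^k$ if $u\cat a\le_{\psi_k}u$. This relation is in $\Gamma$; let $f$ uniformize it as in Lemma \ref{LemmaUnif}. Good moves lead to positions in $W$. By Lemma \ref{LemmaNorm}(2), at a position in $W$ some move is good if Player I is to play, and every move is good if Player II is. So Player I can follow $f$ throughout the game. If she does, the initial segments $u_k\in\R^k$ of the run satisfy $u_{k+1}\le_{\psi_k}u_k$. Lemma \ref{LemmaChain}, applied with winning strategies, gives $y_k\supset u_k$ in $A$ with $y_{k+1}\le_{\psi_k}y_k$. The sequence $(y_k)$ converges to the run and is stable by \eqref{eqStable}. By Corollary \ref{CorLimit}, the run is in $A$.

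To make the strategy total, let Player I ignore her own earlier moves in a position and recompute them by $f$ from those of her opponent. (Assign the zero real to positions where it is not her turn.) This is a total function with graph in $\Gamma$, and such a graph is in $\Delta$.
\end{proof}

\section{Further Remarks}\label{SectRemarks}
Large cardinals enter only to supply the hypothesis of Theorem \ref{main}. For this we use the same published results as \cite{Ag20}.

\begin{proposition}[Steel, Neeman]\label{PropLC}
If there is a measurable cardinal above $\omega^2$ Woodin cardinals, then every game of length $\omega^3$ on $\N$ with analytic payoff is determined.
\end{proposition}

Here Steel \cite{St93} provides an iterable active premouse with $\omega^2$ Woodin cardinals, and Neeman \cite[Chapter 2]{Ne04} derives the determinacy from it; see also \cite[Theorem 1.3]{GM26}. Open sets are analytic, so Proposition \ref{PropLC} and Theorem \ref{main} together give the theorem stated in the introduction.

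An argument that $\omega^2$ Woodin cardinals already suffice for open determinacy of length $\omega^3$ is sketched in \cite[Section 4]{Ag20}. Any such improvement combines with Theorem \ref{main} in the same way.

Finally, Corollary \ref{CorLimit} says only that $\F_\xi$ is a \emph{semiscale} on $W_\xi$. We have not proved the lower semicontinuity required of a scale, nor identified $\Gamma$ with a class of inductive sets, since the construction of the model needs neither.

\end{document}
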